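# RECOVERING SPECIAL CURVES FROM THEIR THETA-HYPERPLANES

Claude

*Autonomous unpublished manuscript*

## 1. INTRODUCTION

**1.1.** A smooth canonical curve $X\subset\mathbb P^{g-1}$ has $N_g=2^{g-1}(2^g-1)$ odd theta-characteristics. Each one with $h^0=1$ contains a unique effective divisor, whose double is a hyperplane section. We call the hyperplanes so obtained the *theta-hyperplanes* of $X$, and write $\theta(X)$ for their set. This set comes with no ordering and no contact points. For $g=3$ it consists of the 28 bitangents.

In every genus, $\theta(X)$ is the Gauss image of the smooth 2-torsion points of a symmetric theta divisor. The following question of Caporaso and Sernesi [CS1] therefore asks for a finite form of Torelli's theorem.

**Question.** *If $X$ and $Y$ are smooth canonical curves with $\theta(X)=\theta(Y)$, is $X=Y$?*

As in [CS1], we say that $X$ has the *theta-property* if the answer is yes for every $Y$. Caporaso and Sernesi treated the general quartic in [CS1] and the general curve of genus $g\ge4$ in [CS2]. Lehavi settled the case of all smooth quartics [L1]. Reconstruction formulas for general curves of genus at most 7 are in [L2], [L3] and [CL]. Grushevsky and Salvati Manni recover a general principally polarized abelian variety from the labelled, non-projectivized gradients of its odd theta functions [GS].

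For $g\ge4$ these results allow the theta-property to fail along a whole divisor of $M_g$. We prove that the codimension of the locus where it fails grows at least linearly with the genus (5.1.2).

**THEOREM.** *Let $Z\subset M_g$ be any irreducible subvariety of codimension at most $g/25-4$. Then the general curve of $Z$ has the theta-property.*

The conclusion persists if up to $2^g/(100g)$ of the $N_g$ hyperplanes are missing (5.1.1). Nothing is assumed about $Z$ except its dimension. For example, the Theorem applies to every component of the locus of curves having a theta-characteristic with $r+1$ sections, provided $r(r+1)/2\le g/25-4$ (see [H]). For $r\ge1$ these curves have infinitely many everywhere tangent hyperplanes, and they are excluded from the set-up of [CS2].

We do not settle the Question for all curves. The Theorem goes beyond the general curve only when $g\ge125$, and we have not optimized the constants.

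**1.2.** The proof rests on the following mechanism. Let $X_t\neq Y_t$ have the same theta-hyperplanes, and let $X_t$ acquire a node, with normalization $C$ and branches $p,q$. We show that $Y_t$ acquires a node at the same point, with the same tangent lines. Projecting from it, we obtain a curve $B\ne C$ which has almost the same theta-hyperplanes as $C$ and passes through $p$ and $q$. For a given $C$ there are only finitely many such $B$, so $p$ and $q$ cannot move. A family of counterexamples of codimension $c$ in genus $g$ thus produces one of codimension $c-2$ in genus $g-1$, and this cannot continue.

Section 3 shows that a subvariety of small codimension has such degenerations, and that along it few theta-hyperplanes pass through any one point. Section 4 uses this to control the limit of $Y_t$.

The plan of identifying the limit of the second family and then proving that a map is an immersion comes from [CS1] and [CS2]. The study of gradients through the addition formula comes from [GS]. The use of positivity of Hodge classes on subvarieties follows [KS].

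## 2. PRELIMINARIES

**2.1.** We work over $\mathbb C$. Theta-characteristics on a curve correspond to quadratic forms $\phi$ on $H_1(\cdot,\mathbb F_2)$ refining the intersection form, and parity corresponds to the Arf invariant [J]. Let $\omega$ be a differential with divisor $2D$. On a simple loop avoiding $D$, the form of $\mathcal O(D)$ equals 1 plus the winding number of $\omega$ evaluated on the tangent vector, modulo 2. Hence:

(W) *The forms of two differentials $\omega,\omega'$ with even divisors differ by the winding number of $\omega/\omega'$ modulo 2.*

The same holds for square roots of $K(p+q)$, on the complement of $p$ and $q$.

In genus $g=\gamma+1$ we have $\sum_\phi(-1)^{\mathrm{Arf}(\phi)+\phi(\eta)}=2^g$ for every $\eta$. This gives:

(N) *For $\eta\ne0$ there are $4^\gamma$ odd forms with $\phi(\eta)=1$, and $4^\gamma-2^\gamma$ with $\phi(\eta)=0$. At most $4^\gamma/2+2^\gamma$ odd forms take prescribed values on two independent classes.*

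**2.2.** Let $C$ be a smooth curve of genus $\gamma\ge2$, with normalized differentials $\omega_1,\dots,\omega_\gamma$, period matrix $\tau$, and theta functions $\vartheta_m$, $m\in\mathbb F_2^{2\gamma}$. For odd $m$ put $v_m=\nabla\vartheta_m(0)$. This linear form is nonzero exactly when $h^0=1$, and it is then the equation of the theta-hyperplane [ACGH].

Let $\kappa(z)\in\mathbb C^{2^\gamma}$ be the vector of second order theta functions. Write $\kappa(z)=\kappa(0)+\kappa_2(z^2)+\cdots$, with $\kappa_2$ linear on $\mathrm{Sym}^2\mathbb C^\gamma$. The addition formula reads
$$\vartheta_m(x+y)\,\vartheta_m(x-y)=\langle\kappa(x),P_m\kappa(y)\rangle .\tag{1}$$
The $P_m$ are signed permutation matrices forming an orthogonal basis of all matrices. They are symmetric for even $m$ and skew for odd $m$.

The vector $\kappa(x)$ is never zero. Since the theta divisor is irreducible, we also have ([BL] §4.8, [S]):

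(K1) *$\kappa_2$ is injective, and $\kappa(0)$ is not in its image.*

(K2) *If $2x\ne0$ in $J(C)$, then $\kappa(x)$ and its $\gamma$ first derivatives are linearly independent.*

We shall use a standard matrix form of the uncertainty principle (cf. [DS]).

**Lemma 2.2.1.** *If $T=\sum t_mP_m$ is nonzero and has rank at most $r$, then at least $2^\gamma/r$ of the $t_m$ are nonzero.*

*Proof.* Let $n$ be their number. Comparing the Hilbert–Schmidt and operator norms,
$$2^\gamma\sum|t_m|^2=\|T\|_{HS}^2\le r\|T\|_{op}^2\le r\Big(\sum|t_m|\Big)^2\le rn\sum|t_m|^2.\qquad\square$$

**Lemma 2.2.2.**

(a) *Let $(u_0,u)\in\mathbb C\times\mathbb C^\gamma$ be nonzero, and assume $2x\ne0$ in $J(C)$ if $u\ne0$. Then $\vartheta_m(x)\big(u_0\vartheta_m(x)+\partial_u\vartheta_m(x)\big)\ne0$ for at least $2^\gamma$ values of $m$. For $u=0$ this also holds in genus 1.*

(b) *A nonzero quadric $\xi\in\mathrm{Sym}^2\mathbb C^\gamma$ satisfies $\xi(v_m)\ne0$ for at least $2^{\gamma-1}$ odd $m$.*

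(c) *Let $\dot v_m$ be the derivative of $v_m$ in a direction $\dot\tau$, and let $A$ be an endomorphism of $\mathbb C^\gamma$. Suppose that $v_m\wedge(\dot v_m+v_m\circ A)=0$ for all odd $m$, with fewer than $2^\gamma/(2\gamma+2)$ exceptions. Then $\dot\tau=0$ and $A$ is scalar.*

*Proof.* By (1), part (a) is 2.2.1 applied to $(u_0\kappa(x)+\frac12\partial_u\kappa(x))\otimes\kappa(0)$. Formula (1) also gives $v_m(u)v_m(u')=\langle\kappa_2(uu'),P_m\kappa(0)\rangle$ for odd $m$. So (b) is 2.2.1 applied to $\kappa_2(\xi)\wedge\kappa(0)$.

For (c), write $\vartheta_m(z)=v_m(z)+c_m(z,z,z)+\cdots$. Polarizing the part of bidegree $(2,2)$ in (1) gives
$$\langle\kappa_2(eu),P_m\kappa_2(eu')\rangle=3\big(v_m(u)c_m(e,e,u')-v_m(u')c_m(e,e,u)\big).$$
Choose a basis with $\dot\tau=e_1^2+\dots+e_r^2$. By the heat equation, $\dot v_m$ is a fixed nonzero multiple of $\sum c_m(e_i,e_i,\cdot)$. Hence the value at $(u,u')$ of the 2-form in (c) is, up to a constant factor, the coefficient of $P_m$ in
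$$T=\lambda\sum_{i\le r}\kappa_2(e_iu)\wedge\kappa_2(e_iu')+\kappa_2(u\cdot Au'-u'\cdot Au)\wedge\kappa(0),$$
where $\lambda\ne0$ is a constant. The rank of $T$ is at most $2\gamma+2$, so $T=0$. By (K1) its two summands vanish separately.

If $r\ge1$, take $u=e_1$ and $u'=e_2$. The monomial $e_1^2$ then occurs in exactly one term of the sum, a contradiction. So $\dot\tau=0$. Finally $u\cdot Au'=u'\cdot Au$ for all $u,u'$, so $A$ is scalar. $\square$

**2.3.** Let smooth curves $X_t$ of genus $g=\gamma+1$ degenerate to the curve $X_0$ obtained from $C$ by gluing two points $p\ne q$. Take the vanishing cycle $\eta$ as the first $A$-cycle. After a base change the period matrix is $\left(\begin{smallmatrix}\tau_0&w^T\\ w&\tau\end{smallmatrix}\right)$, where $s=e^{\pi i\tau_0}$, $w$ and $\tau$ are holomorphic in $t$. At $t=0$ we have $s=0$, the matrix $\tau$ is the period matrix of $C$, and $w$ represents $p-q$ ([Fay], Ch. III). Put $x=w/2$.

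Map the curves to $\mathbb P^{g-1}$ by the normalized differentials $\omega_0,\dots,\omega_\gamma$. The node goes to $\nu=(1,0,\dots,0)$. The theta functions of $X_t$ are, up to constants, the series
$$\sum_n s^{n^2}e^{2\pi in(z_0+\epsilon/2)}\vartheta_m(z+nw),\qquad\epsilon\in\{0,1\},$$
summed over $\mathbb Z$ or over $\mathbb Z+\frac12$. The gradients of the odd ones are, after rescaling,
$$l_m^\pm=(0,v_m)\pm s\,d_m+O(s^4),\qquad d_m=\big(4\pi i\,\vartheta_m(w),\,2\nabla\vartheta_m(w)\big)\qquad(m\text{ odd}),\tag{2}$$
$$l_m^0=\big(\pi i\,\vartheta_m(x),\,\nabla\vartheta_m(x)\big)+O(s^2)\qquad(m\text{ arbitrary}).\tag{3}$$
Both $l_m^+l_m^-$ and $l_m^0$ are holomorphic in $(s^2,w,\tau)$. Formula (2) holds for any family of period matrices in which $s\to0$ while $w$ and $\tau$ converge.

The characteristics in (2) have $\phi(\eta)=0$, and we say that they are of *type 1*. They specialize to direct images of theta-characteristics of $C$. Those in (3) have $\phi(\eta)=1$ and are of *type 0*. They specialize to line bundles on $X_0$ which pull back to the square roots of $K_C(p+q)$ [Co]. The same description applies to square roots of $K(P)$, where $P$ is a pair of marked points.

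A square root $M$ of $K_C(p+q)$ is *special* if $h^0(M)\ge2$. By duality and the residue theorem, this is equivalent to $h^0(M(-p-q))>0$ and to $h^0(M(-q))>0$. So it is equivalent to $\vartheta_m(x)=0$ for the corresponding $m$.

We also recall from [Fay], Ch. II, that at $t=0$
$$\vartheta_m(w)^2=\lambda\,v_m(p)\,v_m(q)\qquad(m\text{ odd}),\tag{4}$$
with $\lambda\ne0$ independent of $m$. Here $p$ and $q$ stand for vectors representing their canonical images.

**Lemma 2.3.1.** *Fix $C$, a reduced divisor $P$ of degree 0 or 2, and a vector $u\ne0$. For general $p,q\in C$:*

(a) *every square root $M$ of $K_C(P+p+q)$ has $h^0(M(-p-q))=0$;*

(b) *$\partial_u\log(\vartheta_m/\vartheta_{m'})(x)\ne0$ whenever $m\ne m'$.*

*Proof.* The triples $(p,q,M)$ form an étale cover of $C\times C$, and so do the triples $(p,q,x)$ with $2x=p-q$ in $J(C)$. Both covers are irreducible, because $H_1(C)\to H_1(J(C))$ is onto.

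For (a) it is therefore enough to find one good triple. By 2.2.2(a) there is a square root $M_0$ of $K_C(P)$ with $h^0\le1$. Take $p=q$ general and $M=M_0(p)$.

Suppose that (b) fails for a pair $m,m'$. Then it fails identically on the second cover. Translating $x$ by 2-torsion points, it fails for every pair with the same difference $\mu=m'-m$. Now $\vartheta_{m+\mu}(z)$ is a constant times $e^{\ell(z)}\vartheta_m(z+e)$, where the linear form $\ell$ and the half period $e$ depend only on $\mu$. So for every $m$ the function
$$e^{\ell(z)}\vartheta_m(x+e+z)\vartheta_m(x-z)=\langle\kappa(x+e/2),\,P_m\,e^{\ell(z)}\kappa(z+e/2)\rangle$$
is killed by $\partial_u$ at $z=0$. Thus $\ell(u)\kappa(e/2)+\partial_u\kappa(e/2)=0$, contradicting (K2). $\square$

**2.4.** Equality of theta-hyperplanes need not survive specialization, so we work with a weaker relation. A hyperplane *cuts* a theta-characteristic $L$ on $Y$ if its intersection with $Y$ is $2D$ with $D\in|L|$. Put $E_g=2^g/(100g)$.

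**Definition.** Let $X,Y\subset\mathbb P^{g-1}$ be smooth canonical curves. We call $Y$ a *partner* of $X$ if all but at most $E_g$ odd theta-characteristics of $Y$ are cut by theta-hyperplanes of $X$.

**Lemma 2.4.1.** *A canonical curve has finitely many partners.*

*Proof.* Otherwise there is a nonconstant holomorphic family $Y_t$ in which all but $E_g$ odd characteristics are cut by fixed hyperplanes. The gradient of each of these is a multiple of a fixed linear form. By 2.2.2(c), the period matrix of $Y_t$ is constant. So is, up to a scalar, the matrix expressing the coordinates in terms of the normalized differentials. By Torelli's theorem $Y_t$ is constant. $\square$

## 3. THETA-HYPERPLANES ALONG A SUBVARIETY OF SMALL CODIMENSION

**3.1.** Our degenerations come from the following cohomological lemma.

**Lemma 3.1.1.** *An irreducible closed subvariety $Z\subset M_g$ of codimension $c\le g-3$ has nonzero class in $H^{2c}(M_g,\mathbb Q)$.*

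*Proof.* If not, the class of $\overline Z\subset\overline M_g$ is a sum of Gysin images from the normalized boundary divisors ([D], 8.2.8). The class $\lambda_g\lambda_{g-1}$ vanishes on each of them ([Fab], Lemma 1). Hence
$$\int_{\overline Z}\lambda_g\lambda_{g-1}\lambda_1^{\dim Z-2g+1}=0 .$$
Chern numbers of the extended Hodge bundle are the integrals of the Chern forms $c_i$ of the Hodge metric ([K], Theorem 5.20, applied to a resolution of a finite cover of $\overline Z$). We show that the integrand is positive at a general point $X\in Z$. This point is not hyperelliptic, so $c_1$ is positive there.

Let $H=H^0(K_X)$ have unitary basis $e_a$, and regard quadratic differentials as $(1,0)$-forms on $Z$. The curvature matrix is a positive multiple of $\big(\sum_k (e_ae_k)\wedge\overline{(e_be_k)}\big)_{a,b}$. Expanding its principal minors, we find that $c_r$ is a positive multiple of the Gaussian average over $\omega\in H$ of
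$$\sum_{|I|=r}\ \bigwedge_{a\in I}i\,(\omega e_a)\wedge\overline{(\omega e_a)} .$$
So the integrand is an average of nonnegative terms. It is positive provided that, for some $\omega,\omega'$, the space $\omega H+\omega'H$ has dimension $2g-1$ and meets the conormal space of $Z$ trivially. Indeed, we may then take $e_1$ proportional to $\omega$, and use the term $I=\{2,\dots,g\}$ of $c_{g-1}$ at $\omega'$.

Let $G$ be a general effective divisor of degree $g-2$, and let $\omega,\omega'$ span $H^0(K_X-G)$. This pencil has no base points, so the base point free pencil trick gives $\omega H+\omega'H=H^0(2K_X-G)$, of dimension $2g-1$. The conormal space has dimension $c\le g-2$, so none of its nonzero elements vanishes on $G$. $\square$

**3.2.** Let $\Sigma$ be a closed oriented surface with finitely many marked points, and let $T(\Sigma)$ be its Teichmüller space. We consider irreducible closed subvarieties $Z\subset T(\Sigma)/\Gamma$. Here $\Gamma$ has finite index in the pure mapping class group and acts trivially on the homology modulo 4 of the punctured surface. The quotient is a smooth variety, on which the square roots of $K$ and of $K(p+q)$ are single-valued, for marked $p,q$.

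Fix a subsurface $\Sigma_0$ with one boundary circle and no marked points. We call it the *core*.

**Definition.** $Z$ is *essential* if its class in $H^*(\Gamma,\mathbb Q)$ has nonzero restriction to $\Gamma_0=\Gamma\cap\mathrm{Mod}(\Sigma_0)$. It is *deep* if it contains the image of an essential subvariety under a map forgetting some marked points (possibly none).

Restriction to a subgroup of finite index is injective in rational cohomology. So when we shrink $\Gamma$, either property passes to some component of the preimage of $Z$. We shall do this without comment.

Harer's stability theorem, in the range given in [W], Theorems 1.1 and 1.2, says that $H_{2c}(\mathrm{Mod}(\Sigma_0))\to H_{2c}(\mathrm{Mod}_g)$ is onto when $\Sigma_0$ has genus $3c<g$. Together with 3.1.1 this shows:

(E) *If $Z\subset M_g$ has codimension $c\le g-3$ and $3c<g$, then some component of its preimage in $T(\Sigma)/\Gamma$ is essential for a core of genus $3c$.*

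Let $\alpha$ be a nonseparating simple loop disjoint from the core and the marked points. Cutting along $\alpha$ and capping gives a surface $\Sigma_\alpha$, with the same core and two new marked points $p,q$.

**Lemma 3.2.1.** *If $Z$ is deep, there is a deep subvariety $D\subset T(\Sigma_\alpha)/\Gamma'$ of the same codimension, each point of which gives a nodal limit of curves of $Z$ with vanishing cycle $\alpha$.*

*Proof.* Divide $T(\Sigma)$ by a power of the Dehn twist along $\alpha$ lying in $\Gamma$, and add the curves in which $\alpha$ is pinched. We obtain a complex manifold $U$, which contains $T(\Sigma_\alpha)$ as a divisor and maps to the moduli space of stable curves with discrete fibers [HK]. Fenchel–Nielsen coordinates show that $U$ is contractible. The group $\Gamma_0$ acts freely and properly on $U$, so the maps
$$T(\Sigma)/\Gamma_0\longrightarrow U/\Gamma_0\longleftarrow T(\Sigma_\alpha)/\Gamma_0$$
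are homotopy equivalences.

The closure in $U$ of the preimage of $Z$ is analytic and meets the divisor properly. The intersection cycle is invariant under the stabilizer of $\alpha$ in $\Gamma$. So it comes from an algebraic cycle $\sum n_iD_i$ on some $T(\Sigma_\alpha)/\Gamma'$, of the same codimension as $Z$. By the homotopy equivalences, $[Z]$ and $\sum n_i[D_i]$ agree on a subgroup of finite index in $\Gamma_0$. Hence, if $Z$ is essential, so is some $D_i$.

In general $Z$ contains the image of an essential $W$. Move $\alpha$ off the additional marked points and apply the above to $W$. The image of the resulting essential subvariety lies in some $D_i$, which is therefore deep. $\square$

We say that $D$ is obtained by *pinching* $\alpha$. We write $Z'$ for the closure of the image of $D$ under the map forgetting $p$ and $q$. It is again deep, and there are two possibilities:

(I) $\operatorname{codim}Z'<\operatorname{codim}Z$;

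(II) $\operatorname{codim}Z'=\operatorname{codim}Z$, and over a general point of $Z'$ the pair $(p,q)$ is general.

**3.3.** Let $\Sigma_1$ be a subsurface of genus $n$ with one boundary circle, disjoint from the core and the marked points. Every nonzero $\eta\in H_1(\Sigma_1,\mathbb F_2)$ is the class of a simple loop $\alpha\subset\Sigma_1$. Removing a handle containing $\alpha$ leaves a subsurface $\Sigma_1'\subset\Sigma_\alpha$ of genus $n-1$, with homology $\eta^\perp/\eta$. Put $b_j=\lceil400\,(5/2)^j\rceil$.

**Lemma 3.3.1.** *Let $j\ge0$ and $n\ge j+8$. Given $b_j$ distinct forms on $\Sigma_1$, there is $\eta\ne0$ such that those with $\phi(\eta)=0$ induce at least $b_{j-1}$ distinct forms on $\Sigma_1'$, and so do those with $\phi(\eta)=1$.*

*Proof.* Put $b=b_j$, so that $400\le b\le4^n/100$. Choose $\eta$ uniformly at random. The sum $\sum(-1)^{\phi(\eta)}$ has mean square $b$, so it exceeds $b/10$ in absolute value with probability at most $1/4$.

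Two forms agree on $\eta^\perp$ only if they differ by $\langle\eta,\cdot\rangle$. The expected number of such pairs is $\binom b2 4^{-n}$, so it exceeds $b/20$ with probability at most $1/10$.

Take $\eta$ for which neither event occurs. Then $\eta\ne0$, and each value of $\phi(\eta)$ gives at least $9b/20-b/20=2b/5$ distinct restrictions. $\square$

**Lemma 3.3.2.** *Let $Z$ be deep, of codimension at most $j$, with a pair $P$ of marked points. Let $n\ge j+8$. Then the square roots of $K(P)$ which are special along $Z$ induce fewer than $b_j$ forms on $\Sigma_1$.*

*Proof.* We use induction on $j$. Suppose that they induce $b_j$ forms, and pinch a loop given by 3.3.1.

A special root of type 0 tends to a line bundle with two sections, and hence with a section vanishing at the node. By 2.3.1(a) we are in case (I), so $\operatorname{codim}Z'\le j-1$. This is absurd if $j=0$.

If $j>0$, the special roots of type 1 tend to roots which are special along $Z'$. They induce at least $b_{j-1}$ forms on $\Sigma_1'$, contradicting the inductive hypothesis. $\square$

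**Proposition 3.3.3.** *Let $\Sigma$ have genus $\gamma\ge25c+99$, with a core of genus $3c$. Let $Z$ be deep, of codimension at most $c$. Put $a_\gamma=2^\gamma/(1000\gamma^2)$. At a general point of $Z$:*

(a) *if there are no marked points, then for every $u\ne0$ at most $a_\gamma$ odd $m$ satisfy $v_m(u)=0$;*

(b) *if there are two marked points, then at most $a_\gamma$ square roots of $K(P)$ are special.*

*Proof.* Take $\Sigma_1$ of genus $n=\gamma-3c$. Each form on $\Sigma_1$ is induced by $4^{3c}$ square roots. Put $k=\lceil(\gamma+c)/2\rceil$. Then $n\ge c+k+8$, and
$$\log_2(4^{3c}b_{c+k})\le0.661\gamma+8c+9.32\le0.981\gamma-22.3\le\log_2a_\gamma .$$
The last inequality holds because $2\log_2\gamma-0.019\gamma<11.7$ for all $\gamma$. In particular (b) follows from 3.3.2.

Suppose that (a) fails. For $i=0,\dots,k$ we construct a deep $Z_i$ of genus $\gamma-i$ and codimension $c_i\le c$, with a set $A_i$ of odd characteristics, such that:

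- $A_i$ induces at least $b_{c+k-i}$ forms on a subsurface of genus $n-i$;
- at a general point of $Z_i$, the common kernel of the $v_m$, $m\in A_i$, has dimension $r_i\ge1$;
- $r_i-c_i\ge1-c+i$.

For $i=k$ this gives $\gamma-k\ge r_k\ge1-c+k$, contradicting the choice of $k$.

The case $i=0$ is our assumption. Given $Z_i$ with $i<k$, pinch a loop given by 3.3.1, obtaining $D$. Let $Z_{i+1}=Z_i'$, and let $A_{i+1}$ consist of the limits of the elements of type 1 of $A_i$. At a general point of $Z_{i+1}$, let $L$ be the common kernel of the gradients of $A_{i+1}$.

By (2), (3) and semicontinuity, at a general point of $D$ there is a space of dimension at least $r_i$ of vectors $(u_0,u)$ with $u\in L$ and
$$\pi i\,u_0\vartheta_m(x)+\partial_u\vartheta_m(x)=0\tag{5}$$
for all $m$ coming from elements of type 0 of $A_i$. These elements induce at least $b_c$ forms on the remaining subsurface. By 3.3.2, applied to $D$, one of them has $\vartheta_m(x)\ne0$. So $u$ determines $u_0$, and $r_{i+1}\ge r_i$. This completes the step in case (I).

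In case (II), fix a nonzero $u\in L$ and then choose $p,q$ general. By 2.3.1(b), two of the equations (5) cannot both hold for this $u$. The solutions therefore inject into a proper subspace of $L$, and $r_{i+1}\ge r_i+1$. $\square$

## 4. CURVES ACQUIRING A NODE

**4.1.** In this section $g=\gamma+1\ge100$, and $X_t$ is a family as in 2.3. We assume that $C$ is not hyperelliptic, that $C$ satisfies the conclusion of 3.3.3(a), and that $(C,p,q)$ satisfies that of 3.3.3(b).

Let $Y_t$, $t\ne0$, be a family of partners of $X_t$, meromorphic at $t=0$. After a base change it has a limit $f:Y_0\to\mathbb P^{g-1}$ as a stable map. Let $\pi$ be the projection from $\nu$.

**Proposition 4.1.1.** *The curve $Y_0$ is irreducible and has one node, which maps to $\nu$. The map $f$ is given by a basis of $H^0(\omega_{Y_0})$. The map $\pi f$ embeds the normalization $B$ of $Y_0$ canonically, as a partner of $C$.*

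*Proof.* Put $\delta=2^\gamma/(50\gamma)$, so that $E_g<\delta$ and $a_\gamma=\delta/(20\gamma)$.

For each odd characteristic of $Y_t$ which is cut by theta-hyperplanes of $X_t$, choose one such hyperplane, continuously in $t$. Call these hyperplanes *matched*. All but at most $E_g$ of the linear forms (2), (3) are matched. A matched $l$ has an odd quadratic form $\phi_l$ on $Y_t$, and these forms are distinct.

Let $R$ be the set of matched $l_m^0$ whose limit misses $\nu$. Then $|R|\ge4^\gamma-2\delta$. The limits are distinct, since they cut distinct square roots on $C$.

The map $f$ has degree $2\gamma$. By stability $Y_0$ has at most $6\gamma$ components, hence at most $7\gamma$ nodes. On the normalization of a component not contracted to $\nu$, the map $\pi f$ extends to a morphism. Let $\Psi\subset\mathbb P^{\gamma-1}$ consist of:

- the images under these morphisms of all points lying over nodes of $Y_0$ or over $\nu$;
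- the points $p$ and $q$;
- one point of $\pi f(Y_0)$, if $Y_0$ is smooth.

Then $|\Psi|\le17\gamma$. Call an odd $m$ *good* if both $l_m^\pm$ are matched and $v_m$ vanishes nowhere on $\Psi$. All but $2\delta$ odd $m$ are good. For good $m$, the limit of $l_m^\pm$ vanishes on $Y_0$ only along $f^{-1}(\nu)$ and at finitely many smooth points.

For $z\in\mathbb P^{g-1}$, let $T_z\subset Y_t$ be the subsurface which collapses onto a small regular neighborhood of $f^{-1}(z)$. Let $V_z$ be the image of its first homology in $H_1(Y_t,\mathbb F_2)$. If the limits of two matched hyperplanes miss $z$, their ratio is nearly a nonzero constant on $T_z$. By (W):

(∗) *Matched hyperplanes whose limits miss $z$ induce the same form on $V_z$.*

*Step 1: $V_\nu$ has dimension one.* For good $m$, the ratio $l_m^+/l_m^-$ is close to 1 outside $T_\nu$ and finitely many small discs. So the two forms agree on all loops outside $T_\nu$, whose classes span $V_\nu^\perp$. As the forms are distinct, $V_\nu\ne0$.

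Now apply (∗) to $R$ and use (N). We find $V_\nu=\{0,\eta\}$, with $\phi_l(\eta)=1$ for all $l\in R$.

At most $2\delta$ other matched hyperplanes have $\phi_l(\eta)=1$, and we remove the corresponding $m$ from the good ones. Now all but $4\delta$ odd $m$ are good. Their hyperplanes $l_m^\pm$ account for all but $8\delta<2^{\gamma-1}$ of the odd forms with $\phi(\eta)=0$.

*Step 2: $V_z=0$ for $z\ne\nu$.* If $V_z\ne0$, then $z$ is the image of a node, so the good hyperplanes miss $z$ in the limit. By (∗) and (N) we get $V_z=\{0,\eta\}$. By 2.2.2(a), some $l\in R$ also misses $z$ in the limit. Then (∗) gives $\phi_l(\eta)=0$, which is false.

All the $V_z$ are thus isotropic, so all the $T_z$ have genus zero, and their homology comes from their boundary circles. It follows that every connected contracted subcurve has arithmetic genus zero, and that the vanishing cycles span $\{0,\eta\}$. So the dual graph of $Y_0$ has first Betti number one, and the geometric genera of the non-contracted components add up to $\gamma$.

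*Step 3: one component has geometric genus $\gamma$.* The curve $f(Y_0)$ passes through $\nu$, so the total degree of $\pi f$ is less than $2\gamma$. Hence some non-contracted component has a normalization $B$, of genus $h\ge1$, on which $L'=(\pi f)^*\mathcal O(1)$ has degree less than $2h$.

For good $m$, the section $v_m$ of $L'$ does not vanish over the nodes or over $\nu$. Its other zeros are limits of even zeros, so its divisor is even. It therefore defines an effective square root of $L'$, of degree at most $h-1$. By (W), this root corresponds under a fixed bijection to the restriction of $\phi_{l_m^\pm}$ to $H_1(B)$.

By 2.2.2(a) with $u=0$, at least $2^h$ square roots of $L'$ are not effective. (If their degree is less than $h-1$, first add a fixed effective divisor.) Suppose $h<\gamma$. Each form on $H_1(B)$ then extends to at least $2N_{\gamma-h}\ge2^{\gamma-h}$ odd forms with $\phi(\eta)=0$. So at least $2^\gamma$ such forms come from no good $m$, contradicting Step 1. Hence $h=\gamma$.

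*Step 4: $\pi f|_B$ is a canonical map.* The generalized Jacobian of $Y_0$ is an extension of $J(B)$ by $\mathbb C^*$, so formula (2) applies to $Y_t$. Suppose that a good hyperplane induces on $B$ a theta-characteristic with $h^0=1$. By (2), it is proportional to a differential on $Y_t$ which converges on $B$ to the differential of that characteristic.

The good hyperplanes induce all but fewer than $2^{\gamma-1}$ odd characteristics of $B$. By 2.2.2(b), applied to squares $\xi=u^2$, the differentials so obtained span $H^0(K_B)$. The ratios of the $\gamma$ coordinates of $\pi f|_B$ are therefore those of a basis of $H^0(K_B)$.

*Step 5: $Y_0$ is irreducible.* By Step 4, $f(B)$ spans at least a hyperplane. So at most one element of $R$ contains $f(B)$ in the limit. Each of the others gives a nonzero section of $L=f^*\mathcal O(1)|_B$.

This section has an even divisor. This is clear at smooth points of $Y_0$, and the section does not vanish over $\nu$. At a node over $z\ne\nu$, its order is the winding number of $l/l_m^+$, for good $m$, along the vanishing cycle. That number is even by (W) and Step 2.

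Distinct odd forms with $\phi(\eta)=1$ have distinct restrictions to $H_1(B)$. So $L$ has at least $4^\gamma-2\delta-1>4^\gamma-2^\gamma$ effective square roots. By 2.2.2(a), the even number $\deg L$ is at least $2\gamma$. Hence all the other components are contracted.

By stability, a maximal contracted tree would be attached at three or more points, making the first Betti number at least two. So there is none, and $Y_0$ is irreducible with one node. By Step 2 this node lies over $\nu$.

Since the special fiber is integral, $f^*\mathcal O(1)\cong\omega_{Y_0}$. The last $\gamma$ coordinates form a basis of $H^0(K_B)$, and the first does not vanish at the node. So the coordinates form a basis of $H^0(\omega_{Y_0})$.

*Step 6: $B$ is a partner of $C$.* Suppose that $l_m^\pm$ is matched, with $v_m\ne0$ and $\phi(\eta)=0$. By the winding number formula, $v_m$ has an even divisor on $B$ and cuts the characteristic induced by $\phi$.

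At most $E_g+3a_\gamma$ odd forms with $\phi(\eta)=0$ fail to arise in this way. Indeed, $E_g$ may be unmatched, $2a_\gamma$ may be matched with some $l_m^\pm$ having $v_m=0$, and $a_\gamma$ with some $l_m^0\notin R$. Each odd characteristic of $B$ is induced by two forms. So the number of those not cut by a theta-hyperplane of $C$ is at most
$$(E_g+3a_\gamma)/2\le E_\gamma .$$

Finally, $B$ is not hyperelliptic. On a hyperelliptic curve, all effective theta-characteristics except at most one have a Weierstrass point as a base point. So all good $v_m$ but one would vanish at one of $2\gamma+2$ points. At most $(2\gamma+2)a_\gamma<\delta$ of them can do so. $\square$

**4.2.** We keep the notation of this proof. Let $\tilde p,\tilde q\in B\subset\mathbb P^{\gamma-1}$ be the points over the node.

**Proposition 4.2.1.** $\{\tilde p,\tilde q\}=\{p,q\}$.

*Proof.* Near the node, the family $Y_t$ has equation $\zeta\zeta'=\rho(t)$. Normalize the first coordinate to be 1, and write
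$$f=\nu_t+\zeta F(\zeta,t)+\zeta'F'(\zeta',t).$$
Here $\nu_t\to\nu$, while $F(0,0)=(0,\tilde p)$ and $F'(0,0)=(0,\tilde q)$ for suitable representing vectors.

Let $m$ be good. By the argument principle, $l_m^\pm\circ f$ has two zeros in a small annulus $|\zeta|,|\zeta'|\le r$. They coincide, at a point $\zeta_\pm$ tending to the node. The vanishing of the function and of its derivative gives, as $t\to0$,
$$\zeta_\pm^2\sim\rho\,\frac{v_m(\tilde q)}{v_m(\tilde p)},\qquad l_m^\pm(\nu_t)\sim-2\zeta_\pm v_m(\tilde p).$$

We claim that $\zeta_+/\zeta_-\to-1$. On the annulus,
$$l_m^+/l_m^-=U\cdot\Big(\frac{\zeta-\zeta_+}{\zeta-\zeta_-}\Big)^2,$$
with $U$ a unit. It tends to 1 on both boundary circles, and hence uniformly. So the ratio has a square root which tends to 1 on the outer circle and to $\lim\zeta_+/\zeta_-=\pm1$ on the inner one. Outside the annulus, the ratio has a square root which tends to 1 away from the contact points. If the sign were $+1$, these roots would glue, and the two hyperplanes would cut the same characteristic. This proves the claim.

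It follows that
$$\big((l_m^+-l_m^-)(\nu_t)\big)^2\sim16\,\rho\,v_m(\tilde p)v_m(\tilde q).$$
By (2) and (4), the left side is also asymptotic to $-64\pi^2\lambda\,s^2v_m(p)v_m(q)$. So there is a constant $\lambda'\ne0$ such that $v_m(\tilde p)v_m(\tilde q)=\lambda'v_m(p)v_m(q)$ for all good $m$. By 2.2.2(b), $\tilde p\,\tilde q=\lambda'pq$ in $\mathrm{Sym}^2\mathbb C^\gamma$. $\square$

**4.3.** It remains to show that distinct families have distinct limits.

**Proposition 4.3.1.** *If $B=C$, then $Y_t=X_t$ for all small $t$.*

*Proof.* We first show that $Y_0=X_0$. By 4.2.1, these curves are the images of $C$ under $(\tilde\omega_0,\omega_1,\dots,\omega_\gamma)$ and $(\omega_0,\omega_1,\dots,\omega_\gamma)$, where $\tilde\omega_0$ and $\omega_0$ are sections of $K_C(p+q)$.

Let $m$ be good, and work near a zero of $v_m$ on $C$, in either family. There $l_m^\pm=(h_\pm)^2$, with $h_\pm$ holomorphic on the total space and $h_+=h_-\not\equiv0$ at $t=0$. We have
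$$\frac{l_m^+-l_m^-}{2s}=(h_++h_-)\,\frac{h_+-h_-}{2s}.$$
The left side is holomorphic with limit $d_m$, so the last factor is holomorphic too. Hence $d_m$ vanishes at the corresponding point of $X_0$, and at that of $Y_0$.

By (4), $d_m(\nu)\ne0$. So $\tilde\omega_0-\omega_0$ vanishes at the zeros of every good $v_m$. If it were nonzero it would have at most $2\gamma$ zeros, and there would be at most $2\gamma a_\gamma$ good $m$. Thus $Y_0=X_0$.

The two families are now described by data $(\sigma,w,\tau,M)$ with the same value at $t=0$. Here $\sigma=s^2$, and $M\in PGL(g)$ converts linear forms in the normalized differentials into linear forms in the coordinates. For $X_t$ we have $M=1$.

Let $\Phi$ send such data to the projective classes of the quadrics $M(l_m^+l_m^-)$, for good $m$, and of the linear forms $Ml_m^0$, for $l_m^0\in R$. It is holomorphic near the common limit.

Each hyperplane involved induces the same form on loops in $C-\{p,q\}$, whether we compute on $X_t$ or on $Y_t$, because the limit differential is the same. This form determines its type and its label $m$. So $\Phi$ takes the same value on the data of $X_t$ and of $Y_t$.

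It suffices to prove that $\Phi$ is an immersion at the limit. The data then agree for small $t$, and $Y_t=X_t$ by Torelli's theorem.

Let $(\dot\sigma,\dot w,\dot\tau,\dot M)$ be in the kernel of $d\Phi$. Write $v_m$ for $(0,v_m)$. By (2), for good $m$ the quadric
$$2v_m(\dot v_m+\dot Mv_m)-\dot\sigma\,d_m^2$$
is a multiple of $v_m^2$. Evaluating at $\nu$ gives $\dot\sigma=0$. So $\dot v_m+\dot Mv_m$ is a multiple of $v_m$.

The good $v_m$ span the space of forms vanishing at $\nu$, so $\dot M$ preserves this space. Since $4\delta<2^\gamma/(2\gamma+2)$, Lemma 2.2.2(c) shows that $\dot\tau=0$ and that $\dot M$ is scalar on it. Subtracting a scalar, we may assume that $\dot M(y_0,y)=y_0(\alpha,\beta)$, with $\alpha\in\mathbb C$ and $\beta$ a linear form on $\mathbb C^\gamma$.

Now use (3), and put $\dot x=\dot w/2$. For every $l_m^0\in R$ and every $u$,
$$\partial_{\dot x}\partial_u\log\vartheta_m(x)-\alpha\,\partial_u\log\vartheta_m(x)+\pi i\,\beta(u)=0 .$$
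Multiply by $2\vartheta_m(x)^2$ and apply (1). We find that the tensor
$$\kappa(x)\otimes\partial_{\dot x}\partial_u\kappa(0)+\big(2\pi i\,\beta(u)\kappa(x)-\alpha\,\partial_u\kappa(x)\big)\otimes\kappa(0)$$
is orthogonal to all but $2\delta$ of the $P_m$. It has rank at most two, so it vanishes by 2.2.1. Then (K1) gives $\dot x=0$, and (K2) gives $\alpha=0$ and $\beta=0$. $\square$

## 5. THE MAIN RESULT

**5.1.** We can now carry out the descent described in 1.2.

**Theorem 5.1.1.** *Let $Z\subset M_g$ be an irreducible closed subvariety of codimension $c$, with $g\ge25c+100$. Then a general curve $X$ of $Z$ has no partner different from $X$.*

*Proof.* Take a counterexample with $c$ minimal. Having a partner different from oneself is a constructible condition, so it holds on a dense open subset of $Z$.

By (E), $Z$ lifts to an essential subvariety with a core of genus $3c$. Pinch a nonseparating loop disjoint from the core, obtaining $D$ and $Z'$ as in 3.2. They are deep, of codimension at most $c$, in genus $\gamma=g-1\ge25c+99$. By 3.3.3, a general point $(C,p,q)$ of $D$ satisfies the hypotheses of Section 4. (The curve $C$ is not hyperelliptic because $c<\gamma-2$.)

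Choose an algebraic curve in $\overline Z$ which passes through the corresponding nodal curve and meets the open subset above. After a finite base change we obtain families $X_t\ne Y_t$ as in 4.1. By 4.1.1, 4.2.1 and 4.3.1, the curve $C$ has a partner $B\ne C$ which contains $p$ and $q$.

By 2.4.1, $C$ has finitely many partners, and each one different from $C$ meets it in finitely many points. So the general fiber of $D\to Z'$ is finite, and $Z'$ has codimension $c-2$.

This is absurd if $c<2$. If $c\ge2$, the image of $Z'$ in $M_\gamma$ is a counterexample of smaller codimension, since $\gamma\ge25(c-2)+100$. $\square$

**Theorem 5.1.2.** *Let $Z\subset M_g$ be an irreducible subvariety of codimension at most $g/25-4$. Then the general curve of $Z$ has the theta-property.*

*Proof.* We may assume that $Z$ is closed. Let $X$ be general in $Z$. By (E) and 3.3.3(a), $X$ has at least $N_g-a_g\ge N_g-E_g$ theta-hyperplanes. If $\theta(Y)=\theta(X)$, they cut distinct odd theta-characteristics on $Y$. So $Y$ is a partner of $X$, and $Y=X$ by 5.1.1. $\square$

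*Remark.* The curves without the theta-property form a constructible subset of $M_g$. By 5.1.2, every component of its closure has codimension greater than $g/25-4$. We do not know whether this subset is empty for any $g\ge4$.
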